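\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spin}{\mathfrak{s}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}
\title{Irreducible monopoles on hyperbolic $L$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational homology sphere on which small perturbations of the Seiberg-Witten equations have no irreducible solutions is an $L$-space. We show that the converse fails for hyperbolic metrics, answering a question of Lin and Lipnowski. There are hyperbolic $L$-spaces of bounded volume on which the unperturbed equations have irreducible solutions, and on which every small admissible perturbation has more than any prescribed number of them. The examples are long Dehn fillings of $L$-space knots. The proof compares the correction terms of a filling with the spectral flow of the Dirac operator along the circle of flat connections on the zero-surgery.
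\end{abstract}

\maketitle

\section*{Introduction}
The chain complex of monopole Floer homology \cite{KM} is generated by solutions to the Seiberg-Witten equations, and these depend on a Riemannian metric. On a hyperbolic three-manifold the metric is canonical, so one can ask how closely the solutions for this metric follow the homology. Lin and Lipnowski \cite{LL1} found the first hyperbolic rational homology spheres on which small perturbations of the equations have no irreducible solutions, and called them \textit{minimal hyperbolic $L$-spaces}. Such a manifold is an $L$-space, that is, its reduced Floer homology vanishes. Their work raises the converse question:
\begin{center}
\textit{Is every hyperbolic $L$-space a minimal hyperbolic $L$-space?}
\end{center}
The usual way to find irreducible solutions for a given metric is to show that the reduced Floer homology is non-zero, and on an $L$-space this is not available. To our knowledge, no hyperbolic $L$-space was known to be non-minimal. We prove the following.

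\begin{thm}\label{main}
There is a constant $V$ such that for every $N$ there are infinitely many hyperbolic $L$-spaces of volume less than $V$ on which, for the hyperbolic metric:
\begin{itemize}
\item the unperturbed Seiberg-Witten equations have an irreducible solution;
\item every sufficiently small admissible perturbation has at least $N$ irreducible solutions up to gauge.
\end{itemize}
\end{thm}

The examples come from a general statement about Dehn filling. Let $K\subset S^3$ be a hyperbolic $L$-space knot of genus $g$, so that the surgery $Y_r=S^3_r(K)$ is an $L$-space exactly when $r\geq 2g-1$ \cite{OS2}. Let $X$ be the complement of $K$ with its complete hyperbolic metric. We compare two kinds of data.
\begin{itemize}
\item The \textit{torsion coefficients} $t_j=\sum_{i>0}i\alpha_{j+i}$, $j\geq0$, where $\sum\alpha_iu^i$ is the symmetrized Alexander polynomial. They are non-increasing, with $t_{g-1}=1$ and $t_j=0$ for $j\geq g$.
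\item The flat spin$^c$ connections $B_a$ on $X$. They form a circle with coordinate $a\in\R/\Z$, where $B_0$ comes from the spin structure that does not extend over $S^3$. We write $m(a)$ for the complex dimension of the space of $L^2$ harmonic spinors for $B_a$.
\end{itemize}
\textit{Throughout the paper, slopes $r=p/q$ are positive, in lowest terms, and have odd numerator.}

\begin{thm}\label{large}
Let $K$ be a hyperbolic $L$-space knot, and give $Y_r$ the hyperbolic metric. If $r$ is large enough, there is a spin$^c$ structure on $Y_r$ in which:
\begin{enumerate}
\item every sufficiently small admissible perturbation of the equations has at least $(t_0-4m(0))/2$ irreducible solutions;
\item the unperturbed equations have an irreducible solution, provided $t_0>11m(0)$.
\end{enumerate}
\end{thm}

The numbers $m(a)$ are hard to compute, but they are controlled by the volume alone.

\begin{prop}\label{volume}
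There is a universal constant $C_0$ such that $m(a)\leq C_0\,\vol(X)$ for every hyperbolic knot and every $a$.
\end{prop}

So $Y_r$ is non-minimal for all large $r$ as soon as $t_0>11C_0\vol(X)$. The method also applies to slopes in a bounded range. Put $m_{\min}=\min_a m(a)$.

\begin{thm}\label{directions}
Let $K$ be a hyperbolic $L$-space knot. Suppose that the real numbers $r<r'$ are both accumulation points of the set of slopes whose surgeries are minimal hyperbolic $L$-spaces. Then
\begin{equation*}
t_j\leq 8m_{\min}\qquad\text{for}\qquad j=\Big\lfloor \Big(g-\frac12\Big)\frac{r}{r'}+\frac12\Big\rfloor\leq g-1.
\end{equation*}
In particular, if $m(a)=0$ for some $a$, this set has at most one accumulation point in $\R$.
\end{thm}

\begin{remark}
It is not known whether there are minimal hyperbolic $L$-spaces with arbitrarily small injectivity radius \cite{LL2}. Dehn filling is the natural way to look for them, and Theorems \ref{large} and \ref{directions} restrict the slopes that could work. We do not settle that question. Nor do we decide whether our examples have irreducible solutions for \textit{every} metric.
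\end{remark}

The idea of the proof comes from Lin's work on periodic mapping tori with $b_1=1$ \cite{Lin}. There the equations have no irreducible solutions, and the Floer chain complex is read off from the points on the circle of flat connections where the Dirac operator has kernel: each such point contributes a power of $U$, given by the spectral flow. For the zero-surgery on a torus knot, the count of harmonic spinors obtained in \cite{Lin} is exactly $t_0$.

We run this mechanism backwards. Suppose that a long filling $Y_r$ has no irreducible solutions. We show that the spectral flow along the circle of flat connections on $S^3_0(K)$ must then reproduce the torsion coefficients, with the drop from $t_{j-1}$ to $t_j$ taking place near $a=(j-\frac12)/r$. These positions move with $r$. But the metric on $S^3_0(K)$ that arises in the argument converges, as the slope gets long, to a limit that does not depend on $r$. The only room for both facts is provided by harmonic spinors on $X$, which Proposition \ref{volume} controls.

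Several tools are borrowed. The formula for correction terms by eta invariants in the absence of irreducible solutions is taken from \cite{LL2}. The cut-and-paste argument for eta invariants uses the rotation trick of Bunke \cite{Bun}; see also \cite{DW}. The behaviour of Dirac spectra on cusps and under Dehn filling was studied by B\"ar \cite{Bar} and Pf\"affle \cite{Pfa}. We work instead with conformally rescaled metrics, in which a Margulis tube has positive scalar curvature and can be completed to a lens space.

\subsection*{Concrete examples.}
The pretzel knots $K_g=P(-2,3,2g-3)$, $g\geq5$, are hyperbolic $L$-space knots of genus $g$ and bounded volume, with $t_0=\lfloor g/2\rfloor$. They give Theorem \ref{main}, and more precisely the following.

\begin{prop}\label{pretzel}
There is a constant $C_1$ with the following properties.
\begin{enumerate}
\item If $g>C_1$ and $r$ is large enough in terms of $g$, the unperturbed equations on the hyperbolic $L$-space $S^3_r(K_g)$ have an irreducible solution, and small admissible perturbations have at least $(g-C_1)/4$ of them.
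\item If $r<r'$ are accumulation points of the set of slopes for which the surgery on $K_g$ is a minimal hyperbolic $L$-space, then $1-r/r'\leq C_1/g$.
\end{enumerate}
\end{prop}

We do not estimate $C_1$, or how large $r$ has to be.

\subsection*{Structure of the paper.}
Section \ref{prelim} collects what we need about eta invariants and correction terms, and defines a quantity $\delta$ that detects irreducible solutions. Section \ref{fillings} contains the main analysis, which computes $\delta$ on long Dehn fillings. Proposition \ref{volume} is proved in Section \ref{harmonic}, and the remaining results in Section \ref{comp}.

\section{Preliminaries}\label{prelim}

\subsection{Eta invariants.}
A spin$^c$ connection is called \textit{flat} if the induced connection on the determinant line is flat. For a flat spin$^c$ connection $B$ on a closed oriented Riemannian three-manifold $Z$, let $\eta(Z,B)$ be the eta invariant of the Dirac operator and $h(Z,B)$ the complex dimension of its kernel. We use two standard facts.
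\begin{itemize}
\item[(E1)] Along a path of metrics and flat connections, the change of $\eta$ is the sum of two terms. The first depends only on the path of metrics, and is zero if the metric is fixed. The second is the total change of $\mathrm{sgn}(\nu)$ over the eigenvalues $\nu$ that meet zero along the path, where $\mathrm{sgn}(0)=0$. This follows from the index theorem of \cite{APS} on $[0,1]\times Z$, because the square of the curvature of a path of flat connections vanishes.
\item[(E2)] Harmonic spinors for two conformally equivalent metrics correspond under multiplication by a power of the conformal factor \cite{Hit}. So a conformal change preserves $h(Z,B)$ and, by (E1), changes $\eta(Z,B)$ by an amount independent of $B$.
\end{itemize}

\subsection{Detecting irreducible solutions.}
Let $Y$ be a Riemannian rational homology sphere. Each spin$^c$ structure $\spin$ has a unique flat connection up to gauge, and we write $\eta(Y,\spin)$ and $h(Y,\spin)$ for its invariants. Floer homology is taken with $\Z/2$ coefficients. Perturbations lie in a fixed large Banach space of tame perturbations, and \textit{admissible} is meant as in \cite[Section 22.1]{KM}.

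For a small admissible perturbation, the complex computing $\widecheck{\mathit{HM}}(Y,\spin)$ is generated by the finitely many irreducible solutions, together with one boundary-stable reducible in each of the absolute gradings $d_0,d_0+2,d_0+4,\dots$. If $Y$ is an $L$-space, the homology has rank one in the gradings $d,d+2,d+4,\dots$ and vanishes otherwise. Here $d=d(Y,\spin)$ is the correction term of Heegaard Floer homology, by the grading-preserving isomorphism between the two theories \cite{KLT,CGH,Tau,CG,Ram}.

The grading $d_0$ is computed by the index theorem. There is a universal sign $\sigma=\pm1$, fixed by orientation conventions, and a number $b(Y)$ depending on the metric but not on $\spin$, such that
\begin{equation}\label{dzero}
|d_0-\sigma\eta(Y,\spin)-b(Y)|\leq h(Y,\spin).
\end{equation}
For $h(Y,\spin)=0$ this is proved in \cite[Section 1]{LL2}, where $b(Y)$ is a multiple of the eta invariant of the signature operator. In general the perturbation moves the kernel off zero. In the same index computation this replaces $\eta$ by $\eta+h_+-h_-$, where $h_\pm$ count the zero eigenvalues that become positive or negative. This gives (\ref{dzero}). We define
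\begin{equation*}
\delta(Y,\spin)=d(Y,\spin)-\sigma\eta(Y,\spin)-b(Y).
\end{equation*}

\begin{lemma}\label{defect}
Let $Y$ be an $L$-space with a Riemannian metric, and write $\delta=\delta(Y,\spin)$ and $h=h(Y,\spin)$.
\begin{enumerate}
\item Every sufficiently small admissible perturbation has at least $(|\delta|-h)/2$ irreducible solutions in $\spin$.
\item If the unperturbed equations have no irreducible solution in $\spin$, then $|\delta|\leq8h$.
\end{enumerate}
\end{lemma}
\begin{proof}
In high gradings the complex consists of reducibles only, so $d\equiv d_0$ modulo $2$. Truncate the complex in a high grading and compare Euler characteristics. This shows that there are at least $|d-d_0|/2$ irreducible generators, and (1) follows from (\ref{dzero}).

Assume now that there is no unperturbed irreducible solution. By compactness \cite[Section 11.6]{KM}, as the perturbation tends to zero all solutions converge up to gauge to the reducible one. If $h=0$ there are then no irreducible solutions for small perturbations, since their normalized spinors would subconverge to a non-zero harmonic spinor. So $\delta=0$ by (1).

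Suppose $h\geq1$. The relative grading of two irreducible solutions is the spectral flow of the extended Hessian of the perturbed functional along a path joining them \cite[Section 14.4]{KM}. For a small perturbation, the path can be taken so close to the reducible that all these operators are close to the unperturbed extended Hessian at the reducible. The kernel of the latter consists of the imaginary constants and the harmonic spinors, so it has real dimension $2h+1$. Hence the gradings of any two irreducibles differ by at most $2h+1$.

If $d\leq d_0-2$, the homology is non-zero in gradings $d$ and $d_0-2$, where there are no reducibles. So there are irreducibles in both gradings, and $d_0-d\leq2h+3$. If $d\geq d_0+2$, the homology vanishes in gradings $d_0$ and $d-2$, although both contain a reducible. Each is therefore adjacent to a grading containing a generator, which is irreducible by parity. This gives $(d-3)-(d_0+1)\leq2h+1$. In all cases $|d-d_0|\leq 2h+5$, and so $|\delta|\leq3h+5\leq8h$.
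\end{proof}

\subsection{Flat connections and Dehn surgery.}
Let $\mu,\lambda$ be the meridian and longitude of $K$. On the cusp torus, describe spin$^c$ connections by their monodromy with respect to a translation-invariant frame. A flat spin$^c$ connection extends over a solid torus exactly when its monodromy around the meridian of that solid torus is $-1$. Since $\lambda$ bounds a surface in $X$, every flat connection on $X$ has monodromy $-1$ around $\lambda$. We let $B_a$ be the one with monodromy $e^{2\pi ia}$ around $\mu$. It extends over $S^3_0(K)$ for every $a$. It extends over $Y_r$, where $r=p/q$, exactly when $e^{2\pi ipa}(-1)^q=-1$, that is, when $a$ belongs to
\begin{equation*}
A_r=\Big\{\frac1p\Big(i-\frac{q-1}{2}\Big)\ :\ i\in\Z\Big\}\subset\R/\Z.
\end{equation*}
Thus $A_r$ parametrizes the spin$^c$ structures on $Y_r$, and we write $d(Y_r,a)$, $\eta(Y_r,a)$ and so on. The same applies to the lens space $L_r$ obtained by $r$-surgery on the unknot.

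\begin{lemma}\label{surgery}
Let $K$ be an $L$-space knot and $r=p/q>1$. If $0\leq i\leq(p+q-1)/2$ and $a=(i-\frac{q-1}{2})/p$, then
\begin{equation*}
d(Y_r,a)-d(L_r,a)=-2t_{\lfloor i/q\rfloor}.
\end{equation*}
\end{lemma}
\begin{proof}
The rational surgery formula \cite{OS2} labels the spin$^c$ structures on $Y_r$ and $L_r$ by $i\in\Z/p$. Adding the Poincar\'e dual of $\mu$ acts as $i\mapsto i\pm q$, and conjugation acts as $i\mapsto q-1-i$. By \cite[Proposition 1.6]{NW}, and because the invariants $V_j$ used there equal $t_j$ for an $L$-space knot,
\begin{equation*}
d(Y_r,i)-d(L_r,i)=-2\max\{t_{\lfloor i/q\rfloor},\,t_{\lfloor(p+q-1-i)/q\rfloor}\}\qquad\text{for }0\leq i\leq p-1.
\end{equation*}
In our range of $i$ the first term is the maximum.

It remains to match the labels. The self-linking of $\mu$ is $\pm q/p$, so adding its Poincar\'e dual acts as $a\mapsto a\pm q/p$. Conjugation acts as $a\mapsto-a$. The class of $\mu$ generates the first homology, and since $p$ is odd there is exactly one self-conjugate spin$^c$ structure. Hence, on both manifolds, the label $i$ corresponds to $\pm(i-\frac{q-1}{2})/p$. The sign does not matter because $d$ is invariant under conjugation.
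\end{proof}

This is the only place where the parity of $p$ is used.

\section{The Dirac operator on long Dehn fillings}\label{fillings}

\subsection{Conformal models for the thin part.}\label{models}
Fix a Margulis constant, and a smooth non-decreasing function $\beta$ with $\beta(s)=0$ for $s\leq0$ and $\beta(s)=1$ for $s\geq1$. On a Margulis tube of radius $R\geq3$, the hyperbolic metric is
\begin{equation*}
d\rho^2+\sinh^2\!\rho\,d\theta^2+\cosh^2\!\rho\,d\zeta^2,\qquad \rho\leq R.
\end{equation*}
Let $s=R-\rho$ be the depth and put $c=\cosh R$. To \textit{rescale} the tube is to multiply the metric by $f^2$, where $f=(c/\cosh\rho)^{\beta(s)}$. In the coordinates $z=c\arcsin(1/\cosh\rho)$, $x=c\theta$, $y=c\zeta$, the rescaled metric on $\{s\geq1\}$ is
\begin{equation}\label{model}
dz^2+F(z)^2dx^2+dy^2,\qquad F(z)=\cos(z/c).
\end{equation}
Here $(x,y)\in\R^2/\Lambda$ for a lattice $\Lambda$, and the core is at $z=\pi c/2$. The scalar curvature of a metric of this form is $-2F''/F$, which here equals $2/c^2>0$.

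To rescale a cusp, we use $f=e^{s\beta(s)}$, where $s$ is again the depth. On $\{s\geq1\}$ this gives a flat cylinder $dz^2+dx^2+dy^2$ with $z=e^s$.

Let $\hat X$ be $X$ with its cusp rescaled. Since $B_a$ has monodromy $-1$ around $\lambda$, the Dirac operator of the cross-section is invertible. So the Dirac operator of $B_a$ on $\hat X$ is Fredholm, and a harmonic spinor either decays or grows exponentially in $z$. The $L^2$ norms of corresponding spinors on $X$ and $\hat X$ differ by a weight that is a power of $z$. Thus $m(a)$ is also the dimension of the $L^2$ kernel on $\hat X$.

Now let $r_k>1$ be a sequence of distinct slopes, and write $Y_k=Y_{r_k}$. By Thurston's Dehn filling theorem \cite{Thu}, \cite[Chapter E]{BP}, for large $k$ the manifold $Y_k$ is hyperbolic, and the core of the filling is a short geodesic. Moreover $Y_k$ converges to $X$ smoothly on compact sets, and the Margulis tube of the core converges to the cusp. Let $\hat Y_k$ be $Y_k$ with this tube rescaled, and let $c_k$, $F_k$, $\Lambda_k$ be its parameters. Then $c_k\to\infty$, and $\hat Y_k$ converges to $\hat X$ smoothly on compact sets. The tori $\R^2/\Lambda_k$, marked by $\mu$ and $\lambda$, converge to the cross-section of $\hat X$, and $F_k\to1$ smoothly on bounded intervals.

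We will close up regions of the form (\ref{model}) with caps. Fix a rotationally symmetric metric of non-negative curvature on a disk $\mathbb{D}$, cylindrical near the boundary. Given a flat torus with a marked class $\lambda$, scale $\mathbb{D}$ so that its boundary has the length of $\lambda$. The torus is then the boundary of a solid torus $W=(\mathbb{D}\times\R)/\Z$ with meridian $\lambda$, where $\Z$ acts by a screw motion. This \textit{cap} depends continuously on the torus. Its scalar curvature is non-negative and somewhere positive, and every $B_a$ extends over it.

Fix $T\geq3$. For large $k$ we define three more closed manifolds.
\begin{itemize}
\item Start from (\ref{model}) on $0\leq z\leq\pi c_k/2$. Change $F_k$ on $[0,1]$ by replacing $F_k'$ with $\beta F_k'$, keeping $F_k$ unchanged for $z\geq 1$, and attach a cap at $z=0$. The result $L_k$ is the lens space $L_{r_k}$.
\item Start from $\hat Y_k\setminus\{z>2T+1\}$. Change $F_k$ on $[2T,2T+1]$ by replacing $F_k'$ with $(1-\beta(z-2T))F_k'$, keeping $F_k$ unchanged for $z\leq 2T$, and attach a cap at $z=2T+1$. The result $M_k$ is the zero-surgery $S^3_0(K)$.
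\item Start from (\ref{model}) on $0\leq z\leq2T+1$, make both changes, and attach two caps. The result $S_k$ is $S^1\times S^2$.
\end{itemize}
The connection $B_a$ is defined on $M_k$ and $S_k$ for all $a$, and on $\hat Y_k$ and $L_k$ for $a\in A_{r_k}$. All four manifolds contain the same neck $\{T\leq z\leq2T\}$. Cutting $\hat Y_k$ and $S_k$ along it and exchanging the pieces produces $M_k$ and $L_k$.

As $k\to\infty$, the metrics on $M_k$ and $S_k$ converge smoothly to limits $M^T$ and $S^T$. Here $M^T$ is $\hat X\setminus\{z>2T+1\}$ with a cap attached, and $S^T$ is a flat cylinder with two caps. \textit{These limits do not depend on the sequence of slopes.}

\subsection{Small eigenvalues.}

\begin{lemma}\label{lens}
There is $\kappa>0$, independent of $T$, such that for large $k$ and all $a\in A_{r_k}$ the Dirac operator on $L_k$ has no eigenvalue in $[-\kappa,\kappa]$. Moreover $\delta(L_k,a)=0$.
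\end{lemma}
\begin{proof}
The metric on $L_k$ does not involve $T$. Its warping function $F$ is concave, because $(\beta F_k')'=\beta'F_k'+\beta F_k''\leq0$. So the scalar curvature is non-negative, and the Lichnerowicz formula gives $\|D\psi\|\geq\|\nabla\psi\|$.

On the part $0\leq z<\pi c_k/2$ we have $0<F\leq1$ and $|F'|\leq1/c_k$. Let $\ell_k$ be the Euclidean length of $\lambda\in\Lambda_k$; this converges as $k\to\infty$. Translation along $\lambda$ is an isometric circle action of period one, whose generator $\xi$ has length at most $\ell_k$. In the frame $(\partial_z,F^{-1}\partial_x,\partial_y)$ the Levi-Civita connection form is $F'dx$. So along each orbit a spinor is an antiperiodic function, and $\nabla_\xi$ differs from the ordinary derivative by a term of norm at most $\ell_k/2c_k$. Wirtinger's inequality on the orbits gives
\begin{equation}\label{mass}
\|\nabla\psi\|_{L^2(E)}\geq\Big(\frac{\pi}{\ell_k}-\frac{1}{2c_k}\Big)\|\psi\|_{L^2(E)}
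\end{equation}
for every region $E$ that is a union of level tori.

The union of the cap with the collar $\{0\leq z\leq1\}$ converges to a fixed compact connected manifold. Apply the Poincar\'e inequality there to $|\psi|$, and use Kato's inequality. This bounds the norm of $\psi$ on the cap by a uniform multiple of the sum of $\|\nabla\psi\|$ and the norm of $\psi$ on the collar. With (\ref{mass}) we get $\|\nabla\psi\|>\kappa\|\psi\|$ for all $\psi\neq0$, with $\kappa$ uniform.

In particular $h(L_k,a)=0$. Since the scalar curvature is non-negative, the Weitzenb\"ock formula shows that there are no irreducible solutions. Lemma \ref{defect} gives $\delta(L_k,a)=0$.
\end{proof}

\begin{lemma}\label{neck}
Fix $a$. For all large $T$, the Dirac operator of $B_a$ on $M^T$ has at most $m(a)$ eigenvalues in $[-3/T,3/T]$, counted with multiplicity.
\end{lemma}
\begin{proof}
Otherwise there are $m(a)+1$ orthonormal eigenspinors with eigenvalues in this interval, for a sequence of values $T\to\infty$. Let $\psi$ be one of them, and let $\ell$ be the length of $\lambda$ on the cross-section. Given $n$, take a cutoff function $\chi$ supported in the flat cylinder $\{3\leq z\leq2T+1\}$, equal to $1$ at distance at least $n$ from both ends, and with $|d\chi|\leq2/n$. As in (\ref{mass}),
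\begin{equation*}
\frac{\pi}{\ell}\|\chi\psi\|\leq\|D(\chi\psi)\|\leq\frac3T+\frac2n.
\end{equation*}
So no $L^2$ mass escapes into the middle of the cylinder. By elliptic regularity, a subsequence converges to $m(a)+1$ orthonormal $L^2$ harmonic spinors on the disjoint union of $\hat X$ and a cap with a cylindrical end attached. On the second component the scalar curvature is non-negative, so an $L^2$ harmonic spinor is parallel and hence zero. This contradicts the definition of $m(a)$.
\end{proof}

\subsection{Cutting and pasting.}

\begin{lemma}\label{excision}
Let $a\in A_{r_k}$, and suppose that the Dirac operator of $B_a$ on $M_k\sqcup L_k$ has $n$ eigenvalues in $[-2/T,2/T]$. Then $h(\hat Y_k,a)\leq n$ and
\begin{equation*}
|\eta(\hat Y_k,a)+\eta(S_k,a)-\eta(M_k,a)-\eta(L_k,a)|\leq2n.
\end{equation*}
\end{lemma}
\begin{proof}
Choose a smooth function $\vartheta(z)$ equal to $0$ near $z=T$ and to $\pi/2$ near $z=2T$, with $|\vartheta'|\leq2/T$. Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Over the neck, a spinor on $\hat Y_k\sqcup S_k$ or on $M_k\sqcup L_k$ is a pair of spinors, that is, a spinor with values in $\mathbb{C}^2$. Define a unitary map $Q$ from spinors on $\hat Y_k\sqcup S_k$ to spinors on $M_k\sqcup L_k$ as follows. It is $\exp(\vartheta J)$ on the neck and the identity on the two pieces before the neck. On the two pieces after the neck it is the tautological identification, multiplied by $-1$ on the piece belonging to $L_k$. Then $Q$ preserves smooth sections, and
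\begin{equation*}
Q\,(D_{\hat Y_k}\oplus D_{S_k})\,Q^{-1}=D_{M_k}\oplus D_{L_k}+P,\qquad P=-\vartheta'\,\cl(dz)\otimes J,
\end{equation*}
where $\cl$ is Clifford multiplication. The operator $P$ is self-adjoint, supported inside the neck, and of norm at most $2/T$.

Consider $D_\tau=D_{M_k}\oplus D_{L_k}+\tau P$ for $\tau\in[0,1]$. On the neck this is the Dirac operator coupled to a flat connection on $\mathbb{C}^2$, and away from the support of $P$ it is the usual Dirac operator. The short-time expansion of its heat kernel is therefore local, and the variation formula for the eta invariant applies \cite{Gil,Bun}. It says that, apart from the jumps caused by eigenvalues meeting zero, $\frac{d}{d\tau}\eta(D_\tau)$ is a universal multiple of the coefficient of $t^{-1/2}$ in the expansion of $\mathrm{Tr}(Pe^{-tD_\tau^2})$ as $t\to0$.

On the neck, $\exp(\tau\vartheta J)$ commutes with $P$ and conjugates $D\otimes1$ to $D_\tau$. So the local heat coefficients of $D_\tau$ act as the identity on the factor $\mathbb{C}^2$. Since $\mathrm{tr}\,J=0$, all the coefficients of $\mathrm{Tr}(Pe^{-tD_\tau^2})$ vanish. Hence $\eta(D_\tau)$ changes only by jumps.

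Each eigenvalue moves by at most $2/T$, so at most $n$ of them meet zero. Each of these changes $\eta$ by at most $2$ in total. Both claims follow.
\end{proof}

We can now compute $\delta$ for the hyperbolic metric on $Y_k$.

\begin{prop}\label{comparison}
Fix $a\in\R/\Z$, and let $T$ be large enough in terms of $K$ and $a$. Let $r_k$ be any sequence of distinct slopes as above, and let $a_k\in A_{r_k}$ converge to $a$. Then for large $k$:
\begin{enumerate}
\item the Dirac operator of $B_{a_k}$ on $M_k$ has at most $m(a)$ eigenvalues in $[-2/T,2/T]$;
\item $h(Y_k,a_k)\leq m(a)$;
\item we have
\begin{equation*}
\big|\delta(Y_k,a_k)-\big(d(Y_k,a_k)-d(L_k,a_k)\big)+\sigma\eta(M_k,a_k)-e_k\big|\leq2m(a),
\end{equation*}
where the number $e_k$ depends only on $K$, $r_k$ and $T$, and not on $a$ or $a_k$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $T$ as in Lemma \ref{neck} and with $2/T<\kappa$. Since $M_k\to M^T$ and $a_k\to a$, continuity of the spectrum gives (1). By Lemma \ref{lens}, we can then apply Lemma \ref{excision} with $n\leq m(a)$. With (E2), this gives (2).

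For (3), we check that three quantities do not depend on the flat connection. The first is $\eta(Y_k,\cdot)-\eta(\hat Y_k,\cdot)$, by (E2). The second is $d(L_k,\cdot)-\sigma\eta(L_k,\cdot)$, by Lemma \ref{lens}. The third is $\eta(S_k,\cdot)$. Indeed, the scalar curvature of $S^T$ is non-negative and somewhere positive, so all flat connections on $S^T$ have invertible Dirac operator. They form a compact circle, so the same holds on $S_k$ for large $k$, and (E1) applies. Substituting the estimate of Lemma \ref{excision} into the definition of $\delta(Y_k,a_k)$ now gives (3).
\end{proof}

\section{Harmonic spinors on the knot complement}\label{harmonic}

\begin{proof}[Proof of Proposition \ref{volume}]
Starting from $\hat X$, rescale also every Margulis tube of radius at least $3$. This is a conformal change on a compact set, so it preserves the dimension of the $L^2$ kernel. Let $\Omega$ be the complement of the regions $\{s>1\}$ in the cusp and in the rescaled tubes. Outside $\Omega$ the scalar curvature is non-negative.

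On a neighbourhood of $\Omega$ of universal size, the new metric has universally bounded curvature, is uniformly bi-Lipschitz to the hyperbolic one, and has injectivity radius bounded below by a universal constant. This is clear on the thick part. It holds on the tubes of radius less than $3$, because the radius of a Margulis tube tends to infinity as the length of its core tends to zero. It holds on the shells $0\leq s\leq2$ of the other tubes and of the cusp, because there $\rho\geq1$ in the case of a tube. So $\log f$ has universally bounded derivatives, and the level tori are uniformly comparable with the boundary torus.

By the Lichnerowicz formula, every $L^2$ harmonic spinor $\psi$ therefore satisfies
\begin{equation}\label{lich}
\int|\nabla\psi|^2\leq C\int_\Omega|\psi|^2.
\end{equation}
Here and below $C$ denotes universal constants.

Let $\varrho>0$ be small. Cover $\Omega$ by the balls of radius $\varrho$ centred at the points of a maximal $\varrho$-separated subset of $\Omega$. The multiplicity of this cover is at most $C$, and the number of balls is at most $C\varrho^{-3}\vol(X)$. Trivialize the spinor bundle on each ball by radial parallel transport. Since $B_a$ is flat, the connection form is then bounded by $C\varrho$, whatever the value of $a$.

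Suppose that $\psi$ is an $L^2$ harmonic spinor with mean value zero on every ball, in these trivializations. For small $\varrho$, the Poincar\'e inequality on the balls and (\ref{lich}) give
\begin{equation*}
\int_\Omega|\psi|^2\leq C\varrho^2\int|\nabla\psi|^2\leq C\varrho^2\int_\Omega|\psi|^2.
\end{equation*}
Fix $\varrho$ so that the last constant $C\varrho^2$ is less than $1$. Then $\psi$ vanishes on $\Omega$, and it is parallel by (\ref{lich}), so $\psi=0$. Each ball imposes two complex linear conditions. Hence $m(a)$ is at most twice the number of balls.
\end{proof}

We will also need to know the generic value of $m(a)$.

\begin{lemma}\label{generic}
We have $m(a)=m_{\min}$ for all but finitely many $a\in\R/\Z$.
\end{lemma}
\begin{proof}
Let $\omega$ be a closed $1$-form on $\hat X$ with period one on $\mu$ which is translation-invariant on the end. Up to gauge, the Dirac operators of the $B_a$ are $D_{B_0}\pm2\pi ia\,\cl(\omega)$. This is a real-analytic family of Fredholm operators $L^2_1\to L^2$. Near any value of $a$, its kernel is that of a finite matrix depending analytically on $a$. So $m(a)$ equals its minimum outside a discrete subset of the circle.
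\end{proof}

\section{Irreducible solutions}\label{comp}

\begin{proof}[Proof of Theorem \ref{large}]
It suffices to prove the conclusion for large $k$ along any sequence of distinct slopes $r_k=p_k/q_k\to\infty$. Write $m=m(0)$, and fix $T$ as in Proposition \ref{comparison} for $a=0$. Let $a_k$ and $a_k'$ be the elements of $A_{r_k}$ given by $i=0$ and $i=gq_k$. Both tend to $0$, because $q_k/p_k\to0$. By Lemma \ref{surgery},
\begin{equation*}
d(Y_k,a_k)-d(L_k,a_k)=-2t_0,\qquad d(Y_k,a_k')-d(L_k,a_k')=0.
\end{equation*}

Along the short arc from $a_k$ to $a_k'$, the Dirac operator on $M_k$ changes by a bounded operator whose norm tends to zero. By Proposition \ref{comparison}(1), at most $m$ eigenvalues meet zero along this arc. So (E1) gives
\begin{equation*}
|\eta(M_k,a_k)-\eta(M_k,a_k')|\leq2m.
\end{equation*}
Apply Proposition \ref{comparison}(3) to both sequences and subtract. The number $e_k$ cancels, and we get
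\begin{equation*}
|\delta(Y_k,a_k)-\delta(Y_k,a_k')|\geq2t_0-6m.
\end{equation*}
So one of the two spin$^c$ structures has $|\delta|\geq t_0-3m$. It also has $h\leq m$, by Proposition \ref{comparison}(2). Lemma \ref{defect}(1) gives the first claim. If $t_0>11m$, then $|\delta|>8h$, and Lemma \ref{defect}(2) gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{directions}]
Write $m=m_{\min}$. Minimal surgeries are $L$-spaces, so $2g-1\leq r<r'$, and $(g-\frac12)/r'<\frac12$. By Lemma \ref{generic} we can choose $0<a_1<a_2<\frac12$ with $m(a_1)=m(a_2)=m$, where $r'a_1<\frac12$ and $a_2$ is only slightly larger than $(g-\frac12)/r'$. Then $ra_1+\frac12$ and $r'a_1+\frac12$ lie in $(0,1)$, while
\begin{equation*}
ra_2+\tfrac12\in(j,j+1),\qquad r'a_2+\tfrac12\in(g,g+1).
\end{equation*}
Fix $T$ large enough for Lemma \ref{neck} and Proposition \ref{comparison} at both $a_1$ and $a_2$, and put
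\begin{equation*}
\Theta=\sigma\big(\eta(M^T,a_1)-\eta(M^T,a_2)\big).
\end{equation*}

Let $r_k=p_k/q_k\to r$ be distinct slopes whose surgeries are minimal. Then $p_k$ and $q_k$ tend to infinity. For $l=1,2$, choose $a_{l,k}\in A_{r_k}$ converging to $a_l$. The corresponding labels $i$ in Lemma \ref{surgery} satisfy $i/q_k\to ra_l+\frac12$. So for large $k$, the difference $d(Y_k,a_{l,k})-d(L_k,a_{l,k})$ equals $-2t_0$ for $l=1$ and $-2t_j$ for $l=2$. By minimality, Lemma \ref{defect}(1) and Proposition \ref{comparison}(2), we have $|\delta(Y_k,a_{l,k})|\leq m$. Proposition \ref{comparison}(3) then gives
\begin{equation*}
\big|2(t_0-t_j)+\sigma\big(\eta(M_k,a_{1,k})-\eta(M_k,a_{2,k})\big)\big|\leq6m.
\end{equation*}

Join $(M^T,B_{a_l})$ to $(M_k,B_{a_{l,k}})$ by a short path, using the same path of metrics for $l=1$ and $l=2$. The first term in (E1) is the same for both values of $l$. For large $k$, only the eigenvalues that vanish on $M^T$ can meet zero. There are at most $m$ of them by Lemma \ref{neck}, and each contributes at most $1$. Therefore
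\begin{equation*}
|2(t_0-t_j)+\Theta|\leq8m.
\end{equation*}
The same argument for $r'$ gives $|2t_0+\Theta|\leq8m$, because $t_g=0$. The number $\Theta$ is the same in both cases, so $t_j\leq8m$. Finally, $r<r'$ implies $j\leq g-1$, so $t_j\geq1$. This is impossible if $m=0$.
\end{proof}

We conclude with the examples.

\begin{proof}[Proof of Proposition \ref{pretzel} and Theorem \ref{main}]
For $g\geq5$, the knot $K_g=P(-2,3,2g-3)$ is hyperbolic \cite{Oer} and is an $L$-space knot \cite{OS1,LM}. All the $K_g$ are obtained by Dehn filling one component of a fixed link, namely the knot together with a circle around its last twist region. Simplicial volume does not increase under Dehn filling \cite{Thu}. So there is a constant $V$ exceeding the volumes of all the $K_g$ and of all their hyperbolic surgeries. By Proposition \ref{volume}, $m(a)\leq C_0V$ for all $g$ and $a$.

The skein relation gives $\Delta_{K_{g+1}}=(u+u^{-1})\Delta_{K_g}-\Delta_{K_{g-1}}$, and $K_3$ and $K_4$ are the torus knots $T_{3,4}$ and $T_{3,5}$. By induction, $\Delta_{K_g}$ has degree $g$ and coefficients
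\begin{equation*}
\alpha_g=1,\qquad\alpha_{g-1}=-1,\qquad\alpha_{g-2}=0,\qquad\alpha_i=(-1)^{g-3-i}\quad\text{for }0\leq i\leq g-3.
\end{equation*}
So $K_g$ has genus $g$. From $t_j-t_{j+1}=\sum_{i>j}\alpha_i$ we find $t_{g-1}=1$, and $t_{g-n}=\lfloor n/2\rfloor$ for $2\leq n\leq g$. In particular $t_0=\lfloor g/2\rfloor$. Part (1) of the proposition now follows from Theorem \ref{large}, for any $C_1\geq22C_0V+2$.

For part (2), we have $t_j\geq(g-j-1)/2$. So Theorem \ref{directions} gives
\begin{equation*}
\Big(g-\frac12\Big)\Big(1-\frac{r}{r'}\Big)\leq g-j\leq16C_0V+1,
\end{equation*}
and the claim follows after enlarging $C_1$.

Finally, given $N$, take $g>C_1+4N$. For all large odd $n$, the manifolds $S^3_n(K_g)$ are hyperbolic $L$-spaces of volume less than $V$, and they are distinguished by their first homology. By part (1), they have the two properties stated in Theorem \ref{main}.
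\end{proof}

\end{document}
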